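\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\W}{\mathbf{WDblCat}}
\newcommand{\Wst}{\mathbf{WDblCat}_{\mathbf{st}}}
\newcommand{\Reb}{\mathbf{Reb}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cmp}[1]{\langle #1\rangle}
\newcommand{\hc}{\mathbin{|}}
\newcommand{\vc}{\mathbin{/}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\ta}{\triangleright}
\newcommand{\ba}{\triangleleft}

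\title{Rebracketing squares in doubly weak double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Fairbanks and Shulman that doubly weak double categories are equivalent to tidy double bicategories and to tidy cubical bicategories. Each of the three structures amounts to an equivalence relation saying when two squares differ only in the bracketing of their boundaries. In a cubical bicategory this relation is detected by a single $3\times3$ grid, so the axioms of a double bicategory never have to be derived. We also deduce the comparison of pseudofunctors from that of strict functors, without using coherence for pseudofunctors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem of comparing definitions}

The squares of a double category can be pasted side by side or one above another. If composition of 1-cells is only weakly associative and unital, then pasting a row
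\[
\begin{array}{|c|c|c|}\hline \alpha&\beta&\gamma\\ \hline\end{array}
\]
in the two possible orders gives squares with different boundaries, and a definition has to say in what sense these are the same. When the vertical direction is strict, squares with identity sides can mediate between them, as in the pseudo double categories of~\cite{GP}. When neither direction is strict, there are three proposals.
\begin{itemize}
\item A \emph{double bicategory}, due to Verity~\cite{Ver}, has separate globular 2-cells, which act on the four sides of a square.
\item A \emph{cubical bicategory}, due to Garner (see~\cite[\S8]{FS}), has only squares, but every grid of squares has a composite for every bracketing of its boundary.
\item A \emph{doubly weak double category}, due to Fairbanks and Shulman~\cite{FS}, has 2-cells bounded by paths of 1-cells. These compose strictly, and every path is isomorphic to a single 1-cell.
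\end{itemize}
The first two notions are called \emph{tidy} when composing with identity squares is bijective, in senses recalled below. For double bicategories this condition goes back to~\cite[Lemma~1.4.9]{Ver}, and is the saturation condition of~\cite{RWAN}.

The main comparison theorem of~\cite{FS} (Lemma~7.9 and Propositions~7.10, 7.17 and~8.5 there) has three parts.
\begin{enumerate}
\item With strict functors as morphisms, the forgetful functor from doubly weak double categories to double bicategories has a left adjoint, and is an equivalence onto the full subcategory of tidy double bicategories.
\item This equivalence extends to pseudofunctors.
\item With strict functors as morphisms, the forgetful functor to cubical bicategories is an equivalence onto the full subcategory of tidy cubical bicategories.
\end{enumerate}
We prove these as Propositions~\ref{prop:verity}, \ref{prop:pseudo} and~\ref{prop:garner}. Beyond elementary category theory, the only result we assume is the coherence theorem for bicategories~\cite{MP}, and part~(3) does not use even that.

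\subsection{Frames}

All three structures contain an answer to one question: given a square with a bracketed boundary, which square corresponds to it under another bracketing? We show first that a doubly weak double category is nothing more than a consistent answer to this question.

A double bicategory answers it by acting with coherence isomorphisms. The difficult case is that of a cubical bicategory, where coherence cells are themselves squares, so that attaching one to a side disturbs the two adjacent sides. Our solution is to attach them to all four sides at once, forming a \emph{frame}
\[
\begin{array}{|c|c|c|}\hline
\cong&\cong&\cong\\ \hline
\cong&\alpha&\cong\\ \hline
\cong&\cong&\cong\\ \hline
\end{array}\ .
\]
We declare two squares to be rebracketings of each other when their frames, taken with the same outer boundary, have the same composite. Tidiness shows at once that each square has exactly one rebracketing to each boundary. Associativity and the unit laws are immediate too, since a framed composite of a grid is again a composite of that grid. Compatibility with composition comes from putting two frames side by side and deleting the two middle columns.

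\subsection{Earlier arguments}

The only earlier proof we know is that of~\cite{FS}. It relates to ours as follows.
\begin{itemize}
\item For part~(1), it constructs 2-cells as compatible families of squares, one for each bracketing; these are maps of cliques in the sense of~\cite{JS}. Our equivalence classes are the same families, and here we have only reorganized the argument so that it also serves for part~(3).
\item For part~(2), it uses coherence for pseudofunctors. We instead absorb the constraints of a pseudofunctor into its codomain, which makes it strict. The new codomain comes from a factorization of the kind familiar from~\cite{Pow}.
\item For part~(3), it first reformulates tidy double bicategories in terms of squares alone. It then defines composition and four actions of bigons in a cubical bicategory, and checks Verity's laws family by family, in some cases with specially chosen bracketings. Finally it appeals to part~(1). We keep two ideas from that proof: a coherence square is determined by its boundary, and identities can be attached and then cancelled. Frames replace the rest, and this is the main simplification.
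\end{itemize}
Following the usage in cubical higher category theory (see~\cite{Hig}), we call coherence squares \emph{thin}.

\subsection{Outline}

Section~\ref{sec:dw} recalls doubly weak double categories, and Section~\ref{sec:reb} describes them by rebracketing. Section~\ref{sec:verity} treats double bicategories and Section~\ref{sec:garner} treats cubical bicategories. The last two sections are independent of each other.

\section{Doubly weak double categories}\label{sec:dw}

All structures are small, and composites are in diagrammatic order. Boundaries are listed in the order top, bottom, left, right. We usually give one version of a definition, law or argument, and take its reflections and transposes as understood.

In a strict double category, $x\odot y$ is horizontal composition and $x\then y$ is vertical composition. An isomorphism of horizontal arrows is a vertically invertible 2-cell whose left and right sides are identities.

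\begin{defn}[\cite{FS}]
A \textbf{doubly weak double category} is a strict double category whose categories of horizontal and of vertical arrows are free on graphs, together with the following choices. We call the generating arrows \textbf{1-cells} and general arrows \textbf{paths}. In each direction there are chosen
\begin{itemize}
\item for composable 1-cells $f,g$, a 1-cell $fg$ and an isomorphism $\chi_{f,g}$ from $fg$ to the path $(f,g)$;
\item for each object $A$, a 1-cell $1_A$ and an isomorphism $\chi_A$ from $1_A$ to the empty path.
\end{itemize}
A \textbf{functor} is a strict double functor taking 1-cells to 1-cells. It is \textbf{strict} if it preserves these choices. We write $\W$ and $\Wst$ for the two resulting categories. A \textbf{square} is a 2-cell whose four sides are 1-cells.
\end{defn}

In~\cite{FS} the objects of $\W$ are only required to admit such choices. This gives an equivalent category, since its morphisms ignore them.

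The next definition applies to any double graph (objects, two kinds of 1-cell, and squares) whose 1-cells have binary composites and identities, subject to no laws.

\begin{defn}
A \textbf{term} is an expression built from 1-cells of one direction, its \textbf{letters}, using formal composites $s\cdot t$ and formal identities $\ep$. Evaluating a term $t$ gives a 1-cell $\bar t$, and listing its letters gives a path $t^\flat$. We call $t$ a \textbf{bracketing} of $t^\flat$.

A \textbf{label} is a quadruple $S=(t,b,l,r)$ of terms forming the boundary of a square; it has a value $\bar S$ and four paths $S^\flat$. A \textbf{labelled square} is a square together with a label whose value is its boundary. The default label of a square consists of four letters.

For $m,n\ge0$, an $m\times n$ \textbf{grid} is an array of objects with $m+1$ rows and $n+1$ columns, with 1-cells joining adjacent objects and squares filling the holes. A grid without squares is thus a horizontal or vertical path. A \textbf{bracketing} of a grid is a label whose paths are its four sides. A grid is \textbf{labelled} if each edge carries a term with that edge as its value. Its \textbf{boundary} then consists of four sequences of terms.
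\end{defn}

Note that the letter $fg$ and the term $f\cdot g$ are different labels for one edge, as are $1_A$ and $\ep$.

Suppose that every grid $\Gamma$ with a bracketing $S$ is assigned a composite square $\cmp\Gamma_S$ with boundary $\bar S$. We regard this square as labelled by $S$. If $\Gamma$ is labelled, we substitute its boundary terms for the corresponding letters of $S$, and call the resulting label $S$ as well. The following special cases, and their transposes $\alpha\vc\beta$ and $\iota_u$ (for $u$ vertical), are the \textbf{binary composites} and \textbf{identity squares}:
\begin{equation}\label{eq:binary}
\alpha\hc\beta=\cmp{\alpha\ \beta}_{(f\cdot g,\,h\cdot k,\,u,\,v)},
\qquad
\iota_f=\cmp{f}_{(f,f,\ep,\ep)} .
\end{equation}

A doubly weak double category $\bD$ has such composites. Define isomorphisms $\kappa_t$ from $\bar t$ to $t^\flat$ by
\[
\kappa_f=\id,\qquad \kappa_\ep=\chi_A,\qquad
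\kappa_{s\cdot t}=\chi_{\bar s,\bar t}\then(\kappa_s\odot\kappa_t).
\]
If $t$ is a bracketing of $(\bar s_1,\dots,\bar s_n)$, and $t[s]$ results from substituting the terms $s_i$ for its letters, then induction on $t$ gives
\begin{equation}\label{eq:subst}
\kappa_{t[s]}=\kappa_t\then(\kappa_{s_1}\odot\dots\odot\kappa_{s_n}).
\end{equation}
For a square $\alpha$ with label $S=(t,b,l,r)$, put
\[
[\alpha]=\kappa_l^{-1}\odot(\kappa_t^{-1}\then\alpha\then\kappa_b)\odot\kappa_r .
\]
By interchange, the order in which the four isomorphisms are attached does not matter. The map $[-]$ is a bijection from squares labelled $S$ to 2-cells with boundary $S^\flat$. So we can define $\cmp\Gamma_S$ by requiring $[\cmp\Gamma_S]$ to be the pasting of $\Gamma$ in $\bD$, which is an identity 2-cell if $\Gamma$ has no squares.

\begin{lem}\label{lem:paste}
For a labelled grid $\Gamma$ in $\bD$, the 2-cell $[\cmp\Gamma_S]$ is the pasting of the 2-cells $[\gamma]$, for $\gamma$ a square of $\Gamma$. It is an identity if $\Gamma$ has no squares.
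\end{lem}
\begin{proof}
In that pasting the isomorphisms $\kappa$ on interior edges cancel in pairs. Those on the boundary account for the substitution in $S$, by~\eqref{eq:subst}. If there are no squares, the isomorphisms on the two opposite sides cancel.
\end{proof}

\section{Rebracketing}\label{sec:reb}

We now isolate the structure common to the three definitions.

\begin{defn}
A \textbf{double magma} is a double graph with binary composites and identities of 1-cells, and with operations $\alpha\hc\beta$, $\alpha\vc\beta$ and $\iota$ on squares having the boundaries indicated in~\eqref{eq:binary}. These satisfy only the interchange laws
\[
(\alpha\hc\beta)\vc(\gamma\hc\delta)=(\alpha\vc\gamma)\hc(\beta\vc\delta),\qquad
\iota_f\hc\iota_g=\iota_{fg},\qquad \iota_{1_A^{H}}=\iota_{1_A^{V}},
\]
where $1_A^H$ and $1_A^V$ are the horizontal and vertical identities.
\end{defn}

The operations extend to labelled squares, with the same laws. The composite $\alpha\hc\beta$ is defined when the two terms on the shared edge are equal, and its top and bottom are labelled by formal composites. The square $\iota_t$ is $\iota_{\bar t}$ with label $(t,t,\ep,\ep)$.

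\begin{defn}
A \textbf{rebracketing relation} on a double magma is an equivalence relation $\sim$ on labelled squares with the following properties.
\begin{itemize}
\item[(R1)] Related squares have labels with the same paths. For every $\alpha$, and every label $S$ with the same paths as the label of $\alpha$, exactly one square labelled $S$ is related to $\alpha$.
\item[(R2)] If $\alpha\sim\alpha'$ and $\beta\sim\beta'$, then $\alpha\hc\beta\sim\alpha'\hc\beta'$ whenever both are defined.
\item[(R3)] $(\alpha\hc\beta)\hc\gamma\sim\alpha\hc(\beta\hc\gamma)$ and $\iota\hc\alpha\sim\alpha\sim\alpha\hc\iota$.
\end{itemize}
The transposes of (R2) and (R3) are included. Let $\Reb$ be the category of double magmas with rebracketing relations, and maps preserving the operations and the relation.
\end{defn}

For $\bD$ as above, let $R\bD$ consist of its squares, the operations~\eqref{eq:binary}, and the relation $[\alpha]=[\beta]$. Then (R1) holds because $[-]$ is bijective for each label. The other axioms follow from this, Lemma~\ref{lem:paste}, and the strict laws of $\bD$. Strict functors commute with $[-]$, so $R$ is a functor.

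\begin{prop}\label{prop:reb}
The functor $R\colon\Wst\to\Reb$ is an equivalence.
\end{prop}
\begin{proof}
Given $M\in\Reb$, let $QM$ have the objects of $M$, paths of 1-cells as arrows, and $\sim$-classes as 2-cells. By (R1), any grid of classes with matching paths has representatives with matching terms. By (R2) we can therefore compose classes by composing representatives. By (R3), both compositions are associative and the class of $\iota_t$ is a two-sided unit, which consequently depends only on $t^\flat$. The interchange laws come from $M$. So $QM$ is a strict double category.

For horizontal terms $s,t$ with the same value $f$, let $k_{s,t}$ be $\iota_f$ labelled $(s,t,\ep,\ep)$. Suppose $\alpha$ has top term $t$, and $\alpha'$ is the same square with top term $s$. Then
\begin{equation}\label{eq:relabel}
k_{s,t}\vc\alpha=\iota_s\vc\alpha'\sim\alpha' .
\end{equation}
In other words, \emph{attaching $k$ changes a label without changing the square}, and the same holds on the other three sides. In particular the classes of $k_{s,t}$ and $k_{t,s}$ are inverse. Take $\chi_{f,g}$ and $\chi_A$ to be the classes of $k_{fg,\,f\cdot g}$ and $k_{1_A,\,\ep}$. This makes $Q$ a functor $\Reb\to\Wst$.

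Since $k_{s,t}\hc k_{s',t'}=k_{s\cdot s',\,t\cdot t'}$, induction shows that $\kappa_t$ is the class of $k_{\bar t,t}$. By (R1), default labels identify the squares of $M$ with those of $QM$. Applying~\eqref{eq:relabel} on four sides, we see that for any labelled square $\alpha$, the 2-cell $[\alpha]$ of $QM$ is the class of $\alpha$. The operations and the relation of $RQM$ are characterized by $[-]$, so they are those of $M$. Thus $RQM\cong M$.

Conversely, $[-]$ is a bijection from the 2-cells of $QR\bD$ to those of $\bD$. It preserves composites and identities by Lemma~\ref{lem:paste}, and it takes $k_{\bar t,t}$ to $\kappa_t$. Thus $QR\bD\cong\bD$ in $\Wst$. Both isomorphisms are natural.
\end{proof}

\begin{cor}\label{cor:criterion}
If $R$ factors as $\Wst\xrightarrow{\,U\,}\mathbf K\to\Reb$ and the second functor is fully faithful, then $U$ is an equivalence.
\end{cor}
\begin{proof}
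The second functor is essentially surjective because $R$ is. So it is an equivalence, and hence so is $U$.
\end{proof}

\section{Double bicategories}\label{sec:verity}

\begin{defn}[\cite{Ver}]
A \textbf{double bicategory} is a double magma with bicategory structures extending the compositions of horizontal and of vertical 1-cells, and with four commuting actions of their 2-cells, called \textbf{bigons}, on the sides of squares. For horizontal bigons we write $\beta\then\gamma$ and $\beta*\gamma$ for composition along a 1-cell and along an object, and $\beta\ta\alpha$ and $\alpha\ba\beta$ for the top and bottom actions. The following laws hold, along with their reflections and transposes.
\begin{itemize}
\item[(V1)] $\beta\ta\iota=\iota\ba\beta$. We denote this square by $\beta^\square$.
\item[(V2)] $(\beta\ta\alpha)\vc\alpha'=\beta\ta(\alpha\vc\alpha')$ and $(\alpha\ba\beta)\vc\alpha'=\alpha\vc(\beta\ta\alpha')$.
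\item[(V3)] $(\beta\ta\alpha)\hc(\beta'\ta\alpha')=(\beta*\beta')\ta(\alpha\hc\alpha')$.
\item[(V4)] Acting on the top and bottom by associators carries $(\alpha\hc\alpha')\hc\alpha''$ to $\alpha\hc(\alpha'\hc\alpha'')$. Acting by unitors carries $\iota\hc\alpha$ to $\alpha$.
\end{itemize}
It is \textbf{tidy} if $\beta\mapsto\beta^\square$ is always a bijection from bigons $f\Rightarrow g$ to squares with boundary $(f,g,1,1)$, and likewise vertically. A \textbf{strict functor} preserves all the operations, including associators and unitors.
\end{defn}

The coherence theorem~\cite{MP} says that, for terms $s,t$ in a bicategory with $s^\flat=t^\flat$, there are formal composites of associators, unitors and their inverses leading from $s$ to $t$, and all of them give the same bigon $c_{s,t}\colon\bar s\Rightarrow\bar t$. In particular,
\[
c_{t,t}=\id,\qquad c_{s,t}\then c_{t,u}=c_{s,u},\qquad c_{s,t}*c_{s',t'}=c_{s\cdot s',\,t\cdot t'} .
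\]

\begin{lem}\label{lem:verityR}
In a double bicategory $\cB$, put $\alpha\sim\alpha'$ if $\alpha'$ is obtained from $\alpha$ by acting on each side with the canonical bigon $c$ between the two terms on that side. This defines an object $R\cB$ of $\Reb$, functorially in strict functors.
\end{lem}
\begin{proof}
The actions commute and the canonical bigons compose, so $\sim$ is an equivalence relation satisfying (R1). Axiom (R3) is (V4). For (R2), suppose $\alpha\sim\alpha'$ and $\gamma\sim\gamma'$, and consider the eight canonical bigons occurring in $\alpha'\vc\gamma'$. The two on the shared edge are inverse, and cancel by (V2). Those on the top and bottom move outside by (V2). The two on the left merge into one canonical bigon by (V3), as do the two on the right. Hence $\alpha'\vc\gamma'\sim\alpha\vc\gamma$. Strict functors preserve canonical bigons, and so preserve $\sim$.
\end{proof}

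The forgetful functor is defined as follows. The double magma of $U\bD$ is that of $R\bD$. Its horizontal bigons are the 2-cells from a 1-cell to a 1-cell with empty left and right sides. They compose along 1-cells, and act on squares, by pasting in $\bD$. We put $\beta*\gamma=\chi\then(\beta\odot\gamma)\then\chi^{-1}$. The associators and unitors are $\kappa_s\then\kappa_t^{-1}$, for the appropriate terms $s$ and $t$.

\begin{lem}\label{lem:verityU}
$U\bD$ is a tidy double bicategory, and $RU\bD=R\bD$.
\end{lem}
\begin{proof}
Label bigons by pairs of terms, and set $[\beta]=\kappa_s^{-1}\then\beta\then\kappa_t$. By construction and~\eqref{eq:subst}, the map $[-]$ takes every composition and action to the corresponding strict composition, and takes identities, associators and unitors to identity 2-cells. Each axiom, including those of the two bicategories, equates two cells with the same label. Their images under $[-]$ agree by the strict laws of $\bD$, so the axiom holds.

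Tidiness follows from $[\beta^\square]=[\beta]$. Finally, $[c_{s,t}]$ is an identity, so the relation of $RU\bD$ is contained in that of $R\bD$. Both satisfy (R1), so they are equal.
\end{proof}

\begin{lem}\label{lem:extend}
If $\cB$ and $\cB'$ are double bicategories and $\cB'$ is tidy, then every map $G\colon R\cB\to R\cB'$ extends uniquely to a strict functor $\cB\to\cB'$.
\end{lem}
\begin{proof}
We must define $G$ on bigons by $(G\beta)^\square=G(\beta^\square)$, and tidiness allows this. Give $\beta^\square$ the label $(f,g,\ep,\ep)$. In any double bicategory,
\[
\beta^\square\vc\alpha=\beta\ta(\iota\vc\alpha)\sim\beta\ta\alpha ,
\]
by (V2), (V4) and commutativity of the actions. So $G(\beta\ta\alpha)\sim G\beta\ta G\alpha$, and these are equal by (R1). The other actions are symmetric, by (V1). Next,
\[
\id^\square=\iota,\qquad(\beta\then\gamma)^\square=\beta\ta\gamma^\square,\qquad(\beta*\gamma)^\square=\beta^\square\hc\gamma^\square ,
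\]
so $G$ preserves identities and both compositions of bigons. Lastly, $c_{s,t}^\square$ is the unique square labelled $(s,t,\ep,\ep)$ that is related to $\iota_t$. So $G$ preserves associators and unitors.
\end{proof}

\begin{prop}\label{prop:verity}
The functor $U$ from $\Wst$ to double bicategories and strict functors has a left adjoint, and is an equivalence onto the full subcategory of tidy double bicategories.
\end{prop}
\begin{proof}
The equivalence follows from Lemmas~\ref{lem:verityU} and~\ref{lem:extend} and Corollary~\ref{cor:criterion}. For any $\cB$, Proposition~\ref{prop:reb} and the same lemmas give natural bijections between strict functors $QR\cB\to\bD$, maps $R\cB\to R\bD=RU\bD$, and strict functors $\cB\to U\bD$. So $QR$ is left adjoint to $U$.
\end{proof}

We turn to weak morphisms.

\begin{defn}[\cite{Ver,FS}]
A \textbf{double pseudofunctor} $G$ consists of pseudofunctors on the horizontal and vertical bicategories that agree on objects, and a map on squares that respects boundaries and the four actions. Writing $\phi_{f,g}\colon G(fg)\Rightarrow(Gf)(Gg)$ and $\phi_A\colon G1_A\Rightarrow1_{GA}$ for the invertible constraints, we require
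\begin{equation}\label{eq:pseudo}
G(\alpha\hc\alpha')=\phi\ta(G\alpha\hc G\alpha')\ba\phi^{-1},\qquad
G\iota_u=\phi\ta\iota_{Gu}\ba\phi^{-1},
\end{equation}
and the transposed equations.
\end{defn}

\begin{prop}\label{prop:pseudo}
The equivalence of Proposition~\ref{prop:verity} extends to an equivalence between $\W$ and the category of tidy double bicategories and double pseudofunctors.
\end{prop}
\begin{proof}
For a functor $H\colon\bC\to\bD$, let $UH$ be its restriction to bigons and squares, with constraints
\[
\phi_{f,g}=H\chi_{f,g}\then\chi_{Hf,Hg}^{-1},\qquad \phi_A=H\chi_A\then\chi_{HA}^{-1} .
\]
These compose in the usual way for pseudofunctors, and are identities when $H$ is strict. Essential surjectivity is already known. It therefore suffices to show that $H\mapsto UH$ is a bijection onto the double pseudofunctors $U\bC\to U\bD$.

Fix a map $G$ on objects and 1-cells, and invertible bigons $\phi$ of the above types, with no axioms assumed. Let $\bD'$ have the objects, 1-cells and chosen composites of $\bC$. Its 2-cells with boundary $P$ are those of $\bD$ with boundary $GP$, composed as in $\bD$. Its chosen isomorphisms are
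\[
\chi'_{f,g}=\phi_{f,g}\then\chi_{Gf,Gg},\qquad\chi'_A=\phi_A\then\chi_{GA} .
\]
This is a doubly weak double category, since the definition imposes no laws on these isomorphisms. A functor $H$ with the data $(G,\phi)$ is precisely a strict functor $\bC\to\bD'$ that is the identity on objects and 1-cells. By Proposition~\ref{prop:verity}, these correspond to such strict functors $U\bC\to U\bD'$.

Now $U\bD'$ takes its bigons, its squares, its composition of bigons along 1-cells, and its actions from $U\bD$. Its remaining operations are those of $U\bD$ conjugated by $\phi$. For $*$, binary composites and identity squares this is immediate from the formula for $\chi'$. For associators and unitors, put $\phi_f=\id$, $\phi_\ep=\phi_A$ and $\phi_{s\cdot t}=\phi_{\bar s,\bar t}\then(\phi_s*\phi_t)$. Induction gives $\kappa'_t=\phi_t\then\kappa_{Gt}$, and so $c'_{s,t}=\phi_s\then c_{Gs,Gt}\then\phi_t^{-1}$.

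Thus, for a map $U\bC\to U\bD'$, preserving $*$ is naturality of $\phi$, preserving associators and unitors is the three pseudofunctor coherence axioms, and preserving the operations on squares is~\eqref{eq:pseudo}. The strict functors in question are therefore exactly the double pseudofunctors with the data $(G,\phi)$.
\end{proof}

\section{Cubical bicategories}\label{sec:garner}

Garner's axiom is that all ways of composing a grid to a given bracketing agree. As in~\cite[\S8]{FS}, this means the unit and multiplication laws for bracketed grids, which we write out.

\begin{defn}
A \textbf{cubical bicategory} is a double graph with binary composites and identities of 1-cells, and with a square $\cmp\Gamma_S$ of boundary $\bar S$ for each grid $\Gamma$ and bracketing $S$, satisfying the following laws.
\begin{itemize}
\item[(C1)] A $1\times1$ grid, bracketed by four letters, composes to its only square.
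\item[(C2)] Cut an $m\times n$ grid $\Gamma$ along the horizontal lines $0=i_0\le\dots\le i_p=m$ and the vertical lines $0=j_0\le\dots\le j_q=n$, and bracket each resulting segment. The values of the segments and the composites of the blocks form a $p\times q$ grid $\Gamma'$. Then $\cmp{\Gamma'}_S=\cmp\Gamma_{S'}$, where $S'$ is obtained from $S$ by substituting the bracketings of the segments.
\end{itemize}
It is \textbf{tidy} if $\alpha\mapsto\iota\vc\alpha$ is always a bijection from squares with boundary $(f,g,u,v)$ to squares with boundary $(f,g,1u,1v)$, and likewise on the other three sides. A \textbf{strict functor} is a map preserving all the operations.
\end{defn}

Cuts may be repeated, so a block may have no squares. The laws also hold for labelled grids, since their two sides receive the same label. By (C2), the operations~\eqref{eq:binary} form a double magma.

Fix a tidy cubical bicategory $\cC$. Call a labelled square \textbf{thin} if it is $\cmp\Gamma_S$, with label $S$, for an unlabelled grid $\Gamma$ without squares.

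\begin{lem}\label{lem:thin}
A thin square is determined by its label. Every composite of a labelled grid whose squares are all thin is thin; this includes labelled grids without squares.
\end{lem}
\begin{proof}
A grid without squares is determined by its sides, which proves the first claim. For the second, the grids defining the thin entries fit together to form a grid without squares, and (C2) applies. If there are no entries, use the concatenated path of the terms.
\end{proof}

From here through Lemma~\ref{lem:garnerR}, all squares and grids are labelled.

\begin{defn}
Let $\alpha$ have label $(t,b,l,r)$, and let $S=(t',b',l',r')$ have the same paths. The \textbf{frame} of $\alpha$ at $S$ is the grid
\[
F_S\alpha=\begin{array}{|c|c|c|}\hline
e&\theta_1&e\\ \hline
\theta_3&\alpha&\theta_4\\ \hline
e&\theta_2&e\\ \hline
\end{array}\ ,
\]
where $e$ is the thin square labelled $(\ep,\ep,\ep,\ep)$ at the appropriate object, and $\theta_1,\dots,\theta_4$ are the thin squares labelled
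\[
(t',t,\ep,\ep),\qquad(b,b',\ep,\ep),\qquad(\ep,\ep,l',l),\qquad(\ep,\ep,r,r').
\]
Write $S^+$ for the result of replacing each term $s$ of $S$ by $(\ep\cdot s)\cdot\ep$. Let $N_S\alpha$ be the composite of $F_S\alpha$ with each side bracketed as $(x\cdot y)\cdot z$. It has label $S^+$.
\end{defn}

We also put $\alpha^+=\bigl(\iota\hc((\iota\vc\alpha)\vc\iota)\bigr)\hc\iota$. By four uses of tidiness, $\alpha\mapsto\alpha^+$ is a bijection from squares labelled $S$ to squares labelled $S^+$.

\begin{lem}\label{lem:frame}
For any two bracketings $S,T$ of a grid $\Gamma$, we have $N_T\cmp\Gamma_S=(\cmp\Gamma_T)^+$. In particular, $N_S\alpha=\alpha^+$ when $\alpha$ has label $S$.
\end{lem}
\begin{proof}
Cut $\Gamma$ twice along each boundary line. The nine blocks are $\Gamma$, its four sides and its four corners. Bracket the middle block by $S$, the outer long segments by $T$, and all remaining segments by $\ep$. By Lemma~\ref{lem:thin}, the composites of the blocks form the frame of $\cmp\Gamma_S$ at $T$. So (C2) gives $N_T\cmp\Gamma_S=\cmp\Gamma_{T^+}$. Four applications of (C2) give $(\cmp\Gamma_T)^+=\cmp\Gamma_{T^+}$ as well.
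\end{proof}

For grids with the same boundary, write $\Gamma\equiv\Delta$ if $\cmp\Gamma_S=\cmp\Delta_S$ for every bracketing $S$. The next lemma lets us calculate with grids without keeping track of bracketings.

\begin{lem}\label{lem:grids}
Let $\Gamma$ and $\Delta$ have the same boundary. If $\cmp\Gamma_S=\cmp\Delta_S$ for one $S$, then $\Gamma\equiv\Delta$. Moreover:
\begin{itemize}
\item[(a)] The relation $\equiv$ is preserved by juxtaposing grids.
\item[(b)] If all squares of $\Gamma$ and $\Delta$ are thin, then $\Gamma\equiv\Delta$.
\item[(c)] Inserting a column of identity squares at the same position in $\Gamma$ and $\Delta$ does not change whether they are related by $\equiv$.
\end{itemize}
\end{lem}
\begin{proof}
For any $T$, Lemma~\ref{lem:frame} gives $(\cmp\Gamma_T)^+=N_T\cmp\Gamma_S=N_T\cmp\Delta_S=(\cmp\Delta_T)^+$, and we cancel $+$.

For (a), by (C2) one composite of a juxtaposition is a binary composite of composites of its two parts, and one suffices. Part (b) is Lemma~\ref{lem:thin}. For (c), identity squares are composites of blocks of width zero. So by (C2), each composite of the enlarged grid is a composite of the original one, with a bracketing that depends only on the given bracketing and the position of the column. Again one bracketing suffices.
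\end{proof}

\begin{lem}\label{lem:anylabel}
If $F_S\alpha\equiv F_S\beta$ for one label $S$, then this holds for every label with the same paths.
\end{lem}
\begin{proof}
We may change one term of $S$ at a time. By symmetry, suppose $S'$ is obtained by changing the left term from $l$ to $l'$. Let $K$ be the column $(e,\theta,e)$, where $\theta$ is thin with label $(\ep,\ep,l',l)$. Let $I$ be the column of identity squares on $(\ep,l',\ep)$.

The juxtaposed grids $K\,F_S\alpha$ and $I\,F_{S'}\alpha$ differ only in their first two columns, which consist of thin squares and have the same boundary. The same is true for $\beta$. By Lemma~\ref{lem:grids}(a,b),
\[
I\,F_{S'}\alpha\;\equiv\;K\,F_S\alpha\;\equiv\;K\,F_S\beta\;\equiv\;I\,F_{S'}\beta ,
\]
and Lemma~\ref{lem:grids}(c) removes $I$.
\end{proof}

For squares whose labels have the same paths, put $\alpha\sim\beta$ if $N_S\alpha=N_S\beta$ for some $S$. By the last two lemmas, this is equivalent to $F_S\alpha\equiv F_S\beta$ for all $S$. So $\sim$ is an equivalence relation.

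\begin{lem}\label{lem:garnerR}
The relation $\sim$ is a rebracketing relation, and any two composites of one grid are related by it.
\end{lem}
\begin{proof}
Lemma~\ref{lem:frame} gives $N_T\cmp\Gamma_S=N_T\cmp\Gamma_T$, which proves the second claim. Axiom (R3) is a special case, by (C2). A square $\beta$ labelled $S$ is related to $\alpha$ exactly when $\beta^+=N_S\alpha$. This equation has a unique solution, which proves (R1).

For (R2), suppose $\alpha\sim\alpha'$ and $\beta\sim\beta'$, with $\alpha\hc\beta$ and $\alpha'\hc\beta'$ defined. Let $S$, $T$ and $V$ be the labels of $\alpha'$, $\beta'$ and $\alpha'\hc\beta'$. By Lemma~\ref{lem:grids}(a),
\[
F_S\alpha\;F_T\beta\;\equiv\;F_S\alpha'\;F_T\beta' .
\]
In each of these $3\times6$ grids, the two middle columns consist of thin squares and have equal left and right sides. By Lemma~\ref{lem:grids} we may replace them by columns of identities, and then delete them. This leaves
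\[
\begin{array}{|c|c|c|c|}\hline
e&\theta&\theta&e\\ \hline
\theta&\alpha&\beta&\theta\\ \hline
e&\theta&\theta&e\\ \hline
\end{array}
\quad\equiv\quad
\begin{array}{|c|c|c|c|}\hline
e&\theta&\theta&e\\ \hline
\theta&\alpha'&\beta'&\theta\\ \hline
e&\theta&\theta&e\\ \hline
\end{array}\ ,
\]
where each $\theta$ denotes a thin square. Compose the middle two entries in each row. By Lemma~\ref{lem:thin} the results are $F_V(\alpha\hc\beta)$ and $F_V(\alpha'\hc\beta')$. So (C2) gives $N_V(\alpha\hc\beta)=N_V(\alpha'\hc\beta')$.
\end{proof}

We write $R\cC$ for the resulting object of $\Reb$. For a doubly weak double category $\bD$, let $U\bD$ now denote its squares with the grid composites of Section~\ref{sec:dw}. This is the comparison functor of~\cite[\S8]{FS}, written explicitly.

\begin{prop}\label{prop:garner}
The functor $U$ is an equivalence from $\Wst$ to the category of tidy cubical bicategories and strict functors.
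\end{prop}
\begin{proof}
In $U\bD$, law (C1) is clear. The two sides of (C2) have the same label, and by Lemma~\ref{lem:paste} the map $[-]$ takes both to the pasting of $\Gamma$. So they are equal. Tidiness follows from $[\iota\vc\alpha]=[\alpha]$. Since $[-]$ takes thin squares to identities, Lemma~\ref{lem:paste} also gives $[N_S\alpha]=[\alpha]$. Hence $\alpha\sim\beta$ exactly when $[\alpha]=[\beta]$, that is, $RU\bD=R\bD$.

Strict functors preserve thin squares and frames, so $R$ is a functor on tidy cubical bicategories, and it is clearly faithful. To see that it is full, note that every grid $\Gamma$ has a composite built from the operations of the double magma: compose each row and stack the results, or take an identity square if $\Gamma$ has no squares. By Lemma~\ref{lem:garnerR}, $\cmp\Gamma_S$ is the unique square labelled $S$ that is related to this one. So any map in $\Reb$ preserves it. Now apply Corollary~\ref{cor:criterion}.
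\end{proof}

\begin{cor}
The categories of tidy double bicategories and of tidy cubical bicategories, with strict functors, are equivalent. The forgetful functor from $\Wst$ to double graphs is faithful and conservative.\qed
\end{cor}

\end{document}
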